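\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\BLO}{BLO}
\DeclareMathOperator{\PBMO}{PBMO}
\DeclareMathOperator{\PBLO}{PBLO}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}

\title[Sign changing functions in parabolic BMO]{Maximal functions of sign changing functions in parabolic BMO, with and without time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the parabolic maximal operator maps $\PBMO^-$ boundedly into $\PBMO^-+\PBMO^+$ with no sign condition, which settles a question left open by Saari. The result holds for every scaling exponent $p>1$ and every time lag, including zero. We also show that the lag can be dropped from the definition of parabolic $\BMO$ exactly when $p\ge2$, and from the $\BLO$ estimate for the maximal function exactly when $p>2$. The sum space itself is preserved by the maximal operator on the line, but not in higher dimensions.
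\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bennett, DeVore and Sharpley \cite{BdVS}, the Hardy--Littlewood maximal function of a $\BMO$ function is either identically infinite or again in $\BMO$. The sign of the function plays no role. Bennett \cite{Bennett} later replaced the target by the smaller class $\BLO$ of Coifman and Rochberg \cite{CR}.

We are concerned with the parabolic version of these theorems. Parabolic $\BMO$ arose in the work of Moser \cite{Moser64} and Trudinger \cite{Trudinger} on Harnack inequalities, and it contains the logarithms of positive solutions to
\begin{equation}\label{eq:pde}
\partial_t(\abs{v}^{p-2}v)-\dive(\abs{\nabla v}^{p-2}\nabla v)=0,\qquad 1<p<\infty .
\end{equation}
A function $u$ belongs to $\PBMO^-_\gamma$ if
\[
\sup_R\inf_{a\in\R}\left(\fint_{R^-(\gamma)}(u-a)_++\fint_{R^+(\gamma)}(a-u)_+\right)<\infty ,
\]
where $R^\pm(\gamma)$ are the upper and lower parts of a parabolic rectangle, separated by a time lag $\gamma\in[0,1)$. This class is a cone which contains all non-decreasing functions of time. Its negative is called $\PBMO^+_\gamma$. All positive lags give the same class $\PBMO^-$, and this class satisfies a John--Nirenberg inequality \cite{Aimar,FG,KMY,Saari16}. See \cite{KS,KYY2} for its connections with weights.

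The action of maximal operators on $\PBMO^-$ was first studied by Saari \cite{Saari18}, for positive lag. He proved that the backward-in-time maximal operator is bounded on the non-negative functions of this class. For general $u$ he introduced
\[
M_*^\gamma u(z)=\sup_{R\text{ centred at }z}\left(\fint_{R^-(\gamma)}u^++\fint_{R^+(\gamma)}u^-\right),
\]
which reduces to the Hardy--Littlewood maximal function when $u$ is independent of time. His main theorem \cite[Theorem 4.3]{Saari18} places $M_*^\gamma u$ between $\max\{U^+,U^-\}$ and $U^++U^-$, where $U^+\in\PBMO^-$ and $U^-\in\PBMO^+$. Such a bound gives no control on the oscillation of $M_*^\gamma u$, and membership in the sum space $\PBMO^-+\PBMO^+$ was left open there. Recently Kong, Yang and Yuan \cite[Proposition 5.9]{KYY1} improved the result for non-negative functions: for positive lag, an uncentred maximal operator without absolute values maps $\PBMO^-$ into a parabolic $\BLO$ class.

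Our main result, Theorem \ref{thm:main}, is the bound
\[
M_*^\gamma:\PBMO^-_\gamma\longrightarrow\PBMO^-_\gamma+\PBMO^+_\gamma,\qquad 1<p<\infty,\quad 0\le\gamma<1 .
\]
It holds on the strip where the maximal function is finite, with no integrability hypothesis, and its constant stays bounded as $\gamma\to0$. Neither summand can be omitted. For positive lag, what has to be added to \cite{Saari18} is short: $M_*^\gamma u$ differs from $\max\{U^+,U^-\}$ by a bounded function, and such a maximum lies in the sum space.

Most of the work goes into the endpoint $\gamma=0$, where the exponential John--Nirenberg inequality is false \cite{KS}. We prove that an $L^q$ form of it survives exactly for $q\le p-1$. In particular,
\[
\PBMO_0^-=\PBMO^-\quad\text{if and only if}\quad p\ge2 .
\]
This includes the geometry of the heat equation. For logarithms of supersolutions to \eqref{eq:pde}, a weak type estimate without lag and with exponent $p-1$ is known \cite{KK,Moser71}. Ours is of strong type and holds in all of $\PBMO^-$. The $\BLO$ estimate has a different threshold: it extends to zero lag exactly when $p>2$.

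One may finally ask for a bound with the vector space $\PBMO^-+\PBMO^+$ on both sides. We show that this is false as soon as there is a space variable, and that it is true on the line, in the setting of Mart\'in-Reyes and de la Torre \cite{MRT}.

Section \ref{sec:notation} contains the definitions, and Section \ref{sec:prelim} the auxiliary estimates. The $L^q$ inequality without lag is Theorem \ref{thm:nolag} in Section \ref{sec:nolag}. In Section \ref{sec:max} we prove the main theorem and give the counterexamples. Section \ref{sec:line} treats the line and is independent of the rest.

\section{Notation and definitions}\label{sec:notation}

Let $n\ge1$ and $1<p<\infty$. Points of $\R^{n+1}$ are written $z=(x,t)$ and $z'=(x',t')$, and $\abs{x}=\max_i\abs{x_i}$. We write $f_A=\fint_Af$ for the mean of $f$ over $A$. Both $f^+$ and $f_+$ stand for $\max\{f,0\}$, and $f^-=(-f)^+$.

Let $Q(x,\ell)$ be the open cube with centre $x$ and side $\ell$. A \emph{box} is a product $P=Q\times I$ of a cube and an interval. Its side $\ell(P)$ is that of $Q$, and its duration is $\abs{I}$. The parabolic rectangle $R=R(z,\ell)$ is $Q(x,\ell)\times(t-\ell^p,t+\ell^p)$. For $0\le\gamma<1$ its lower and upper parts are
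\begin{align*}
R^-(\gamma)=R^-(z,\ell,\gamma)&=Q(x,\ell)\times(t-\ell^p,t-\gamma\ell^p),\\
R^+(\gamma)=R^+(z,\ell,\gamma)&=Q(x,\ell)\times(t+\gamma\ell^p,t+\ell^p).
\end{align*}
The shape parameter of \cite{Saari18} corresponds to our $1-\gamma$.

We fix $\gamma_0<1$ and assume $\gamma\le\gamma_0$. Constants denoted by $C$ or implied by $\lesssim$ may depend on $n$, $p$, $\gamma_0$ and the parameters $\eta,\kappa,q$ below. They do not depend on $\gamma$ unless written $C_\gamma$.

\subsection{Classes of $\BMO$ type}
For $q>0$ put
\[
\omega_q(u,R,\gamma)=\inf_{a\in\R}\left(\fint_{R^-(\gamma)}(u-a)_+^q+\fint_{R^+(\gamma)}(a-u)_+^q\right).
\]
The class $\PBMO^-_\gamma$ consists of the $u\in L^1_{loc}$ for which $\norm{u}_\gamma=\sup_R\omega_1(u,R,\gamma)$ is finite. The map $u\mapsto-u(x,-t)$ preserves $\norm{\cdot}_\gamma$. Hence $\PBMO^+_\gamma=-\PBMO^-_\gamma$ is also the time reflection of $\PBMO^-_\gamma$. The sum space is
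\[
X_\gamma=\PBMO_\gamma^-+\PBMO_\gamma^+,\qquad \norm{v}_{X_\gamma}=\inf_{v=f-g}\big(\norm{f}_\gamma+\norm{g}_\gamma\big).
\]

We abbreviate $\norm{u}=\norm{u}_{1/2}$ and $\PBMO^\pm=\PBMO^\pm_{1/2}$. It is known that $\norm{u}_\gamma$ and $\norm{u}$ are comparable for each fixed $\gamma\in(0,1)$, with constants depending on $n,p,\gamma$ \cite{KMY,Saari16}. Inclusion of the sets gives $\norm{u}_{\gamma'}\le(1-\gamma')^{-1}\norm{u}_\gamma$ for $\gamma\le\gamma'$. Therefore
\[
\norm{u}\lesssim\norm{u}_\gamma\lesssim\norm{u}_0 .
\]
If $\varphi$ is non-decreasing and $1$-Lipschitz, then $(\varphi(s)-\varphi(a))_+\le(s-a)_+$. This and the subadditivity of the positive part yield
\begin{equation}\label{eq:lattice}
\norm{f^+}_\gamma\le\norm{f}_\gamma,\qquad \norm{-f^-}_\gamma\le\norm{f}_\gamma,\qquad \norm{f+g}_\gamma\le\norm{f}_\gamma+\norm{g}_\gamma .
\end{equation}

Following \cite{KYY1}, we say that $v\in\PBLO^-_\gamma$ if
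\[
\norm{v}_{\PBLO^-_\gamma}=\sup_R\fint_{R^-(\gamma)}\Big(v-\essinf_{R^+(\gamma)}v\Big)_+<\infty ,
\]
and $\PBLO^+_\gamma$ is the time reflection of this class. On a strip $\R^n\times(T_1,T_2)$, all these suprema run over the rectangles whose closure lies in the strip.

\subsection{Parabolic maximal functions}
Besides $M_*^\gamma$, we use
\[
M^{\gamma\pm}u(z)=\sup_{\ell>0}\fint_{R^\pm(z,\ell,\gamma)}\abs{u}.
\]
It costs nothing to allow other shapes. A family $\mathcal B$ of boxes is \emph{admissible} if every $\ell>0$ is the side of one of its members, and if for some $\kappa\ge1$ each $P\in\mathcal B$ lies in $R(0,\kappa\ell(P))$ and has duration at least $\ell(P)^p/\kappa$. The associated maximal function without absolute values is
\[
Nu(z)=\sup_{P\in\mathcal B}u_{z+P}.
\]
It is lower semicontinuous, hence locally bounded below. On non-negative functions, $M^{\gamma-}$ and $M^{\gamma+}$ are of this form with $\kappa=(1-\gamma_0)^{-1}$. Their uncentred variants are also of this form. So is the operator $\mathcal Mu(z)=\sup_r\abs{u}_{R(z,r)}$, which is bounded on $L^q$ for $q>1$.

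\section{Preliminary results}\label{sec:prelim}

\subsection{Chain argument}
We write $A\prec B$ if there is a rectangle of some side $r$ containing $A$ and $B$, such that $\abs{A},\abs{B}\ge\eta r^{n+p}$ and every point of $B$ is at least $\eta r^p$ later than every point of $A$. In all our applications $\eta>0$ depends only on the permitted constants.

The following is the John--Nirenberg inequality combined with the chain argument; see \cite[Lemma 3.3, Remarks 3.4 and 3.5]{Saari18}.

\begin{lemma}\label{lem:chain}
If $u\in\PBMO^-$, $A\prec B$ and $1\le q<\infty$, then
\[
\fint_A(u-u_B)_+^q+\fint_B(u_A-u)_+^q\le C\norm{u}^q .
\]
In particular, $u_A-u_B\le C\norm{u}$.
\end{lemma}

\subsection{Translations}
Without a lag we have to move a long way in space within a short time. Part (i) of the next lemma is the usual count of steps in a Harnack chain. Part (ii) shows that a smaller lag in the hypothesis improves the exponent when $p<2$.

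\begin{lemma}\label{lem:translate}
Let $u\in\PBMO^-$, let $h=(\xi,\tau)$ with $\tau>0$, and put $y=\abs{\xi}^p/\tau$. Let $P$ be a box such that $\ell(P)^p$ and the duration of $P$ are at least $\eta\tau$. Then
\begin{enumerate}
\item[(i)] $u_P-u_{P+h}\le C(1+y)^{1/(p-1)}\norm{u}$;
\item[(ii)] $u_P-u_{P+h}\le C(1+y)\norm{u}_\gamma$, provided that $\gamma y\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two reductions. First, $u_P-u_{P+h}$ is the mean of the same quantity over the pieces of a subdivision of $P$ into congruent boxes. So we may assume that $\ell(P)^p\le\tau$, that the duration is at most $\tau/2$, and that both are comparable to $\tau$. If $y\le1$, then $P\prec P+h$, and both claims follow from Lemma \ref{lem:chain}.

Second, we may write $h$ as a sum of $k$ copies of $h/k$ and telescope. This preserves the hypothesis on $P$ and replaces $y$ by $k^{1-p}y$. Taking $k=\lceil y^{1/(p-1)}\rceil$ for $y>1$ proves (i).

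To prove (ii), apply the second reduction with a fixed $k$ and then the first one. We may thus assume that $y>1$ and $\gamma y\le c_0$, where $c_0=c_0(p)$ is small. After scaling and translating, $\tau=1$ and $P=Q(x,r)\times(-\lambda,0)$, with $1\lesssim r\le1$ and $1\lesssim\lambda\le1/2$.

Choose $J\ge1$ with $2^{J-1}<\abs{\xi}\le2^J$. Cut the time interval $(0,1-\lambda)$ between $P$ and $P+h$ into consecutive intervals
\[
I_0,\dots,I_J,I_J',\dots,I_0',\qquad \abs{I_j}=\abs{I_j'}=c\,2^{(j-J)/2}.
\]
The number $c$ lies between two positive absolute constants. Let $S_j$ be the product of $Q(x,2^j)$ and the middle third of $I_j$. Let $S_j'$ be the product of $Q(x+\xi,2^j)$ and the middle third of $I_j'$. Consider the chain
\[
P,\ S_0,\dots,S_J,\ S_J',\dots,S_0',\ P+h .
\]

Let $S,S'$ be consecutive members, and let $j$ be the larger of their indices, where $P$ and $P+h$ have index $0$. Their bases lie in one cube of side $2^{j+1}$. The time gap between them is $\gtrsim2^{(j-J)/2}$, and their measures are $\gtrsim2^{jn}2^{(j-J)/2}$. Let $R$ be the rectangle over that cube centred at the midpoint of the gap. Since $2^{Jp}\le2^py$,
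\[
\gamma\,\ell(R)^p=\gamma2^{(j+1)p}\le4^p\gamma y\,2^{(j-J)p}\le4^pc_0\,2^{(j-J)/2}.
\]
So $S\subset R^-(\gamma)$ and $S'\subset R^+(\gamma)$ if $c_0$ is small enough. For every $a$ we have $u_S-u_{S'}\le\fint_S(u-a)_++\fint_{S'}(a-u)_+$. Hence
\[
u_S-u_{S'}\le\frac{\abs{R^-(\gamma)}}{\min\{\abs{S},\abs{S'}\}}\norm{u}_\gamma\lesssim2^{jp}2^{(J-j)/2}\norm{u}_\gamma .
\]
Each $j\le J$ occurs at most three times. The sum over the chain is therefore $\lesssim2^{Jp}\norm{u}_\gamma\lesssim y\norm{u}_\gamma$.
\end{proof}

\subsection{Small scales}
For $\tau>0$ put
\[
\rho(\tau)=(\tau/100)^{1/p},\qquad B^\pm(z,\tau)=R\big(z\pm(0,\tau/3),\rho(\tau)\big).
\]
The point of the next lemma is that one error function serves all $\tau$.

\begin{lemma}\label{lem:small}
Let $u\in\PBMO^-$ and $R=R((x_0,t_0),\ell)$. There is a measurable $e\colon R\to[0,\infty]$ with $\fint_Re^q\le C\norm{u}^q$ for each $0<q<\infty$ and with the following property. If $z\in R$, $\abs{t-t_0}<\tau\le2\ell^p$ and $0<r\le\rho(\tau)$, then
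\begin{align*}
\fint_{R(z,r)}(u-u_{B^+(z,\tau)})_+&\le e(z)\quad\text{when }t<t_0,\\
\fint_{R(z,r)}(u_{B^-(z,\tau)}-u)_+&\le e(z)\quad\text{when }t>t_0 .
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\ell=1$ and $t_0=0$. By the symmetry $u\mapsto-u(x,-t)$, it is enough to construct $e$ on $R^-(0)$.

For $\sigma\in\{2,1,\frac12,\dots\}$, partition $E_\sigma=\{z\in R^-(0):t>-\sigma\}$ into boxes $Z$ of duration $\sigma/100$ and side between $\sigma^{1/p}/2$ and $\sigma^{1/p}$. Put
\[
Z^*=\bigcup_{z\in Z}R(z,\rho(\sigma)),\qquad \widetilde Z=Z+(0,\sigma/10).
\]
Let $z\in Z$ and $\sigma/2<\tau\le\sigma$, and let $t_Z$ be the final time of $Z$. Then $Z^*$ ends at $t_Z+0.01\sigma$, the box $\widetilde Z$ lies between $t_Z+0.09\sigma$ and $t_Z+0.1\sigma$, and $B^+(z,\tau)$ begins after $t_Z+0.15\sigma$. Thus
\[
Z^*\prec\widetilde Z\prec B^+(z,\tau).
\]
By Lemma \ref{lem:chain}, for all $r\le\rho(\tau)$,
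\[
\fint_{R(z,r)}(u-u_{B^+(z,\tau)})_+\le\mathcal M\big(1_{Z^*}(u-u_{\widetilde Z})_+\big)(z)+C\norm{u}=:e_\sigma(z).
\]
Set $e_\sigma=0$ outside $E_\sigma$. For $q>1$, the maximal theorem and Lemma \ref{lem:chain} give $\int_Ze_\sigma^q\lesssim\abs{Z}\norm{u}^q$. Hence $\norm{e_\sigma}_{L^q}\lesssim\sigma^{1/q}\norm{u}$.

The sum $e=\sum_\sigma e_\sigma$ satisfies the integral bound for $q>1$, and so for all $q>0$. Given $z$ and $\tau$ as in the statement, choose $\sigma$ with $\sigma/2<\tau\le\sigma$. Then $z\in E_\sigma$, and the required inequality follows.
\end{proof}

\subsection{Choice of the constant}
The pointwise bounds that we obtain are not integrable at the critical exponent. A balanced choice of the constant $a$ avoids the resulting logarithm.

\begin{lemma}\label{lem:constant}
Let $R$ be a rectangle of side $\ell$, and let $\theta,q>0$ satisfy $\theta q\le1$. Let $e\ge0$ and $\fint_Re^q\le K^q$. Suppose that a real-valued measurable function $v$ satisfies
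\[
v(z)-v(z')\le e(z)+e(z')+K\Big(\frac{\ell^p}{t'-t}\Big)^{\theta}
\]
for almost every $(z,z')\in R^-(\gamma)\times R^+(\gamma)$. Then $\omega_q(v,R,\gamma)\le CK^q$.
\end{lemma}

\begin{proof}
Assume $R=R(0,1)$ and write $R^\pm=R^\pm(\gamma)$. Replacing $v$ by $v-e$ on $R^-$ and by $v+e$ on $R^+$, we may assume $e=0$. The function
\[
D(b)=\abs{R^-\cap\{v>b\}}-\abs{R^+\cap\{v<b\}}
\]
is non-increasing. It is positive near $-\infty$ and negative near $+\infty$. Put $a=\sup\{b:D(b)>0\}$. Letting $b\downarrow a$ and $b\uparrow a$ gives
\begin{align*}
\abs{R^-\cap\{v>a\}}&\le\abs{R^+\cap\{v\le a\}},\\
\abs{R^+\cap\{v<a\}}&\le\abs{R^-\cap\{v\ge a\}}.
\end{align*}

Let $\delta=\abs{R^-\cap\{v>a\}}\le1$, and suppose $\delta>0$. The base of $R$ has measure one. By the first inequality, $v\le a$ on a subset of $R^+\cap\{t'>\delta/2\}$ of positive measure. Hence $v-a\le K(2/\delta)^\theta$ almost everywhere in $R^-$, and
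\[
\int_{R^-}(v-a)_+^q\le\delta K^q(2/\delta)^{\theta q}\le2K^q .
\]
For $\delta=0$ the integral vanishes. The second inequality bounds $\int_{R^+}(a-v)_+^q$ in the same way.
\end{proof}

\section{Parabolic BMO without lag}\label{sec:nolag}

\begin{theorem}\label{thm:nolag}
Let $0<q<\infty$. The estimate
\[
\sup_R\,\omega_q(u,R,0)\le C\norm{u}^q
\]
holds for all $u\in\PBMO^-$ if and only if $q\le p-1$. In particular, $\PBMO^-_0=\PBMO^-$ with comparable norms when $p\ge2$, and $\PBMO^-_0\subsetneq\PBMO^-$ when $p<2$.
\end{theorem}

\begin{proof}
Let $q\le p-1$. Fix a rectangle $R$ of side $\ell$, and let $e$ be given by Lemma \ref{lem:small}. Take Lebesgue points $z\in R^-(0)$ and $z'\in R^+(0)$ of $u$, and put $\tau=t'-t<2\ell^p$. Letting $r\to0$ in Lemma \ref{lem:small}, we get
\[
u(z)-u(z')\le e(z)+e(z')+u_{B^+(z,\tau)}-u_{B^-(z',\tau)}.
\]
Moreover,
\begin{equation}\label{eq:shift}
B^-(z',\tau)=B^+(z,\tau)+(x'-x,\tau/3).
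\end{equation}
By Lemma \ref{lem:translate}(i), the difference of the two means is at most $C(\ell^p/\tau)^{1/(p-1)}\norm{u}$. Lemma \ref{lem:constant} with $\theta=1/(p-1)$ proves the estimate.

For the converse take $u(x,t)=x_1+t$. Since $\ell-\ell^p\le1$, choosing $a$ to be the value of $u$ at the centre of each rectangle shows that $\norm{u}\le1$. Let $R=R(0,\ell)$ with $\ell\ge1$. The part of $R^-(0)$ where $x_1>\ell/4$ and $t>-\ell/8$ has relative measure $\ell^{1-p}/32$, and $u\ge\ell/8$ there. Symmetrically, $u\le-\ell/8$ on an equally large part of $R^+(0)$. Considering $a\le0$ and $a\ge0$ separately, we find
\[
\omega_q(u,R,0)\ge\frac{(\ell/8)^q\,\ell^{1-p}}{32}.
\]
This is unbounded if $q>p-1$. The last assertion is the case $q=1$.
\end{proof}

The function $e^{x_1+t}$ solves \eqref{eq:pde}. The range of $q$ is therefore sharp even for logarithms of positive solutions.

\section{Parabolic BMO and maximal functions}\label{sec:max}

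We begin with the operator $N$. The separation of large and small scales is as in \cite{BdVS,Saari18}. At large scales we only use that $N$ commutes with translations, an idea familiar from the Sobolev theory of maximal functions \cite{Kinnunen}. For positive lag and the backward operators, the lemma is essentially contained in \cite[Lemma 4.1]{Saari18} and \cite[Proposition 5.9]{KYY1}.

\begin{lemma}\label{lem:N}
Let $u\in\PBMO^-$, and let $N$ come from an admissible family. There is $T\in[-\infty,\infty]$ such that $Nu=\infty$ on $\{t>T\}$ and $Nu\in L^1_{loc}(\{t<T\})$. On $\{t<T\}$ we have
\begin{enumerate}
\item[(i)] $\norm{Nu}_\gamma\le C\norm{u}_\gamma$ for every $\gamma\in[0,\gamma_0]$;
\item[(ii)] $\norm{Nu}_{\PBLO^-_\gamma}\le C_\gamma\norm{u}$ if $\gamma>0$ or $p>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R=R((x_0,t_0),\ell)$ and the function $e$ of Lemma \ref{lem:small}. Let $z\in R^-(\gamma)$ and $z'\in R^+(\gamma)$. Put $\tau=t'-t$, so that $2\gamma\ell^p<\tau<2\ell^p$, and let
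\[
\Theta=\min\left\{\Big(\frac{\ell^p}{\tau}\Big)^{\frac1{p-1}}\norm{u},\ \frac{\ell^p}{\tau}\norm{u}_\gamma\right\}.
\]
Note that $\norm{u}\lesssim\Theta$. We claim that
\begin{equation}\label{eq:core}
Nu(z)\le Nu(z')+Ce(z)+C\Theta .
\end{equation}
To prove this, take $P\in\mathcal B$.

\smallskip\noindent\emph{Large boxes.}
Suppose $\kappa\ell(P)\ge\rho(\tau)$. Lemma \ref{lem:translate} applies to $z+P$ and $h=z'-z$, for which $y\le\ell^p/\tau$ and $\gamma y\le1/2$. It gives
\[
u_{z+P}\le u_{z'+P}+C\Theta\le Nu(z')+C\Theta .
\]

\smallskip\noindent\emph{Small boxes.}
Suppose $\kappa\ell(P)<\rho(\tau)$. The box $z+P$ fills a fixed proportion of $R(z,\kappa\ell(P))$. So Lemma \ref{lem:small} gives
\[
u_{z+P}\le u_{B^+(z,\tau)}+Ce(z).
\]
By \eqref{eq:shift} and Lemma \ref{lem:translate}, now with $y\le3\ell^p/\tau$ and $\gamma y\le3/2$,
\[
u_{B^+(z,\tau)}\le u_{B^-(z',\tau)}+C\Theta .
\]
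Choose $P'\in\mathcal B$ with $\kappa\ell(P')=\rho(\tau)$. Then $B^-(z',\tau)\prec z'+P'$, so that
\[
u_{B^-(z',\tau)}\le u_{z'+P'}+C\norm{u}\le Nu(z')+C\Theta .
\]
Taking the supremum over $P$ proves \eqref{eq:core}.

\smallskip\noindent\emph{Finiteness.}
Suppose that $Nu(z')<\infty$, and let $E\subset\{t<t'\}$ be compact. Choose $R$ with $E\subset R^-(0)$ and $z'\in R^+(0)$. By \eqref{eq:core} with $\gamma=0$, the function $Nu$ is integrable over $E$. We may thus take for $T$ the supremum of the times at which $Nu$ is finite somewhere.

\smallskip\noindent\emph{Oscillation.}
Part (i) follows from \eqref{eq:core}, the second entry of $\Theta$, and Lemma \ref{lem:constant} with $\theta=q=1$. For (ii), use the first entry of $\Theta$ and $\tau>t_0-t$. Taking the infimum over $z'$ and averaging in $z$, we obtain
\[
\fint_{R^-(\gamma)}\Big(Nu-\essinf_{R^+(\gamma)}Nu\Big)_+\lesssim\norm{u}\left(1+\int_\gamma^1s^{-\frac1{p-1}}\,ds\right).
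\]
The integral is finite if $\gamma>0$ or $p>2$.
\end{proof}

\subsection{Sign changing functions}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $0\le\gamma<1$ and $u\in\PBMO^-_\gamma$. There are $T_-,T_+\in[-\infty,\infty]$ such that $M_*^\gamma u(x,t)=\infty$ whenever $t<T_-$ or $t>T_+$. In the strip $\{T_-<t<T_+\}$, the function $M_*^\gamma u$ is locally integrable and the following hold.
\begin{enumerate}
\item[(i)] $M_*^\gamma u=\max\{F,G\}$ almost everywhere, where $F\in\PBMO^-_\gamma$ and $G\in\PBMO^+_\gamma$ are non-negative and $\norm{F}_\gamma+\norm{-G}_\gamma\le C\norm{u}_\gamma$.
\item[(ii)] $M_*^\gamma u$ is the sum of a non-negative function in $\PBMO^-_\gamma$ and a non-negative function in $\PBMO^+_\gamma$, and
\[
\norm{M_*^\gamma u}_{X_\gamma}\le C\norm{u}_\gamma .
\]
\item[(iii)] If $\gamma>0$ or $p>2$, then $F\in\PBLO^-_\gamma$ and $G\in\PBLO^+_\gamma$, with norms at most $C_\gamma\norm{u}_\gamma$.
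\end{enumerate}
The constant $C$ is uniform for $0\le\gamma\le\gamma_0$. If $p\ge2$, it suffices that $u\in\PBMO^-$, and $\norm{u}_\gamma$ may be replaced by $\norm{u}$.
\end{theorem}

In particular, the strip is all of $\R^{n+1}$ if $M_*^\gamma u$ is finite almost everywhere.

\begin{proof}
Put $U^+=M^{\gamma-}u^+$ and $U^-=M^{\gamma+}u^-$. By \eqref{eq:lattice}, Lemma \ref{lem:N} applies to $u^+$ and, after reflecting time, to $u^-$. It provides $T_\pm$ such that $U^+$ is infinite for $t>T_+$ and $U^-$ is infinite for $t<T_-$. In the strip both functions are locally integrable, and
\[
\norm{U^+}_\gamma+\norm{-U^-}_\gamma\le C\norm{u}_\gamma .
\]

Let $R$ be a rectangle and $a\in\R$. If $a\le0$, then $u^+\le(u-a)_+$. If $a\ge0$, then $u^-\le(a-u)_+$. Consequently
\begin{equation}\label{eq:min}
\min\left\{\fint_{R^-(\gamma)}u^+,\ \fint_{R^+(\gamma)}u^-\right\}\le\omega_1(u,R,\gamma)\le\norm{u}_\gamma .
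\end{equation}
The sum of two numbers is their maximum plus their minimum. Hence
\[
\max\{U^+,U^-\}\le M_*^\gamma u\le\max\{U^+,U^-\}+\norm{u}_\gamma .
\]
This proves the claims on finiteness. It also shows that in the strip $M_*^\gamma u=\max\{U^+,U^-\}+b$, where $0\le b\le\norm{u}_\gamma$.

Set $F=U^++b$ and $G=U^-+b$. Adding $b$ increases each of the norms in question by at most $\norm{u}_\gamma$. This gives (i), and with Lemma \ref{lem:N}(ii) it gives (iii). For (ii), write
\[
\max\{F,G\}=(F-G)^++G .
\]
Both $F$ and $-G$ lie in the cone $\PBMO^-_\gamma$, so \eqref{eq:lattice} yields
\[
\norm{(F-G)^+}_\gamma\le\norm{F}_\gamma+\norm{-G}_\gamma\le C\norm{u}_\gamma .
\]
The final assertion follows from Theorem \ref{thm:nolag}.
\end{proof}

For positive lag, the operator $M^{\gamma-}$ with absolute values behaves in the same way. It even preserves the class of maxima that appears in (i).

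\begin{proposition}\label{prop:abs}
Let $0<\gamma<1$. Suppose that $\abs{u}=\max\{f,g\}$, where $f\in\PBMO^-$ and $g\in\PBMO^+$ are non-negative, and put $V=\max\{M^{\gamma-}f,M^{\gamma-}g\}$. Then
\[
V\le M^{\gamma-}u\le V+C_\gamma\big(\norm{f}+\norm{-g}\big).
\]
If $M^{\gamma-}u$ is finite almost everywhere, it is therefore the maximum of a function in $\PBLO_\gamma^-$ and a function in $\PBLO_\gamma^+$, and it belongs to $X_\gamma$. This applies to every $u\in\PBMO^-$, with $f=u^+$ and $g=u^-$.
\end{proposition}

\begin{proof}
The lower bound is clear. Let $\epsilon^p=\gamma/2$ and
\[
A=R^-(z,\ell,\gamma),\qquad A_1=R^-(z,\epsilon\ell,\gamma),\qquad A_2=R^-(z,\ell/\epsilon,\gamma).
\]
Then $A_2\prec A\prec A_1$, with $\eta$ depending on $\gamma$. We have
\[
\abs{u}\le\max\{f_{A_1},g_{A_2}\}+(f-f_{A_1})_++(g-g_{A_2})_+ ,
\]
and the first term is at most $V(z)$. Average over $A$ and apply Lemma \ref{lem:chain} to $f$ and $-g$ to get the upper bound. The rest follows from Lemma \ref{lem:N} and its time reflection, as in the previous proof.
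\end{proof}

\subsection{Sharpness}
For $u(x,t)=t$ we have $\norm{u}_\gamma=0$ and $M_*^\gamma u=\abs{t}$. The latter function is in neither $\PBMO^-$ nor $\PBMO^+$, so both summands are needed in Theorem \ref{thm:main}. Next we show that the restriction in the $\BLO$ estimate is necessary.

\begin{proposition}
Let $1<p\le2$. There are bounded functions $u_H\ge0$ with $\norm{u_H}_0\le C$ and $\norm{M^{0-}u_H}_{\PBLO^-_0}\to\infty$ as $H\to\infty$.
\end{proposition}

\begin{proof}
Let $u_H=\min\{H,\abs{x}^p/\abs{t}\}$ for $t<0$, and $u_H=H$ for $t\ge0$. We claim that
\begin{equation}\label{eq:hopf}
u_H(z)-u_H(z')\le\frac{\abs{x-x'}^p}{t'-t}\qquad\text{for }t<t'.
\end{equation}
This is trivial if $t'\ge0$. Otherwise put $\vartheta=t'/t\in(0,1)$. By convexity and $p\le2$,
\[
\abs{x}^p\le\frac{\abs{x'}^p}{\vartheta^{p-1}}+\frac{\abs{x-x'}^p}{(1-\vartheta)^{p-1}}\le\frac{\abs{x'}^p}{\vartheta}+\frac{\abs{x-x'}^p}{1-\vartheta}.
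\]
Division by $\abs{t}$ gives \eqref{eq:hopf}. Lemma \ref{lem:constant} now shows that $\norm{u_H}_0\le C$.

Let $H$ be large. If $t'<0$ and $\abs{x'}^p\le\abs{t'}$, then $u_H(z')\le1$, and \eqref{eq:hopf} gives
\[
M^{0-}u_H(z')\le1+\int_0^1\min\{H,1/s\}\,ds=2+\log H=:L .
\]
For $R=R((0,-1/H),1)$, such points form a subset of $R^+(0)$ of positive measure. On the part of $R^-(0)$ where $\abs{x}\ge1/4$, we have $M^{0-}u_H\ge u_H\ge1/(16\abs{t})$. Therefore
\[
\norm{M^{0-}u_H}_{\PBLO^-_0}\ge\frac12\int_{1/H}^{1/L}\Big(\frac1{16s}-L\Big)ds\ge\frac1{32}\log\frac HL-\frac12\longrightarrow\infty .\qedhere
\]
\end{proof}

Finally, the domain in Theorem \ref{thm:main} cannot be enlarged to the sum space.

\begin{theorem}\label{thm:counter}
Let $n\ge1$, $1<p<\infty$ and $0\le\gamma<1$. There is a smooth $u\ge0$ with $\norm{u}_{X_\gamma}=0$ such that $M_*^\gamma u=M^{\gamma-}u$ is locally bounded but does not belong to $X_\gamma$.
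\end{theorem}

\begin{proof}
Let $\beta=p$ if $\gamma=0$, and $\beta=p/(p-1)$ if $\gamma>0$. Put $P(x)=Q(x,1)\times(0,1)$. Lemma \ref{lem:translate} compares the mean of $f\in\PBMO^-_\gamma$ over $P(x)$ with its means over $P(0)+(0,1)$ and $P(0)-(0,1)$. It shows that $\abs{f_{P(x)}}=O(\abs{x}^\beta)$ as $\abs{x}\to\infty$. The same bound then holds for every function in $X_\gamma$.

Take a smooth $\phi\ge0$ with integral one and compact support in $Q(0,1)\times(-\frac14,\frac14)$. Put $x_k=(2^k,0,\dots,0)$ and
\[
u(x,t)=\sum_{k\ge1}2^{k(n+\beta)}\phi(x-x_k,t+k).
\]

\smallskip\noindent\emph{The maximal function is locally bounded.}
Let $z$ range over a compact set, and let $k$ be large. If $R^-(z,\ell,\gamma)$ meets the support of the $k$th term, then $\ell\ge2^k$ and $\gamma\ell^p\le2k$. For $\gamma>0$ this is impossible when $k$ is large enough. For $\gamma=0$ these terms contribute at most
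\[
\ell^{-n-p}\sum_{2^k\le\ell}2^{k(n+p)}\le2
\]
to the mean. The finitely many remaining terms are bounded.

\smallskip\noindent\emph{It is not in $X_\gamma$.}
Let $z\in P(x_k)$ and $\ell^p=k+2$. For large $k$, the box $R^-(z,\ell,\gamma)$ contains the support of the $k$th term. Thus
\[
M^{\gamma-}u\ge2^{k(n+\beta)}(k+2)^{-1-n/p}\quad\text{on }P(x_k),
\]
and this is not $O(2^{k\beta})$.

\smallskip\noindent\emph{The norm of $u$ vanishes.}
Fix $\epsilon>0$, and let $m_k$ be the maximum of the $k$th term. By uniform continuity there is $\delta_k\in(0,1)$ such that $u(z)-u(z')\le\epsilon$ whenever $\abs{t+k}\le\frac14$, $\abs{x-x'}\le\delta_k$ and $0<t'-t\le\delta_k$. Put $\tau_k=\min\{\delta_k,\epsilon\delta_k^p/m_k\}$. Choose a smooth non-decreasing $g=g(t)$ with $g'\ge m_k/\tau_k$ on $(-k-1,-k+2)$ for every $k$. We claim that $f=u+g$ satisfies
\[
f(z)-f(z')\le\epsilon+\epsilon\,\frac{\abs{x-x'}^p}{t'-t}\qquad\text{for }t<t'.
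\]
This is clear if $u(z)=0$. Otherwise $\abs{t+k}\le\frac14$ for some $k$, and $u(z)\le m_k$. There are three cases.
\begin{itemize}
\item If $t'-t\ge\tau_k$, then $g(t')-g(t)\ge m_k$.
\item If $t'-t<\tau_k$ and $\abs{x-x'}>\delta_k$, then the right side exceeds $m_k$.
\item If $t'-t<\tau_k$ and $\abs{x-x'}\le\delta_k$, then $u(z)-u(z')\le\epsilon$.
\end{itemize}
This proves the claim. Lemma \ref{lem:constant} gives $\norm{f}_\gamma\le C\epsilon$, while $\norm{g}_\gamma=0$. Since $u=f-g$ and $\epsilon$ was arbitrary, $\norm{u}_{X_\gamma}=0$.
\end{proof}

\subsection{Concluding remarks}
Theorem \ref{thm:main} uses the same lag in the operator and in the space. This only matters when $\gamma=0$ and $p<2$. In that case the function $x_1+t$ shows that the minimum in \eqref{eq:min} is not controlled by $\norm{u}$. We have not determined whether $M_*^0$, where finite, then maps the larger class $\PBMO^-$ into $X_{1/2}$. For non-negative functions it does, by Lemma \ref{lem:N}.

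The example in Theorem \ref{thm:counter} escapes to infinity in space. It does not decide the corresponding question in cylinders with bounded base.

\section{A one-dimensional result}\label{sec:line}

On the line, the statement refuted by Theorem \ref{thm:counter} is true. For an interval $I$ let $I^+=I+\abs{I}$, and put
\[
\norm{f}_*=\sup_I\inf_{a\in\R}\left(\fint_I(f-a)_++\fint_{I^+}(a-f)_+\right).
\]
By \cite[Theorem 2]{MRT}, this is an equivalent norm for the one-sided class $\BMO^+(\R)$, and $\BMO^-(\R)=-\BMO^+(\R)$. The John--Nirenberg inequality \cite[Theorem 3]{MRT} and the symmetry $f\mapsto-f(-\,\cdot)$ give
\begin{equation}\label{eq:JN1}
\fint_I(f-f_{I^+})_+^2+\fint_{I^+}(f_I-f)_+^2\le C\norm{f}_*^2 .
\end{equation}
Let
\[
X=\BMO^+(\R)+\BMO^-(\R),\qquad \norm{u}_X=\inf_{u=f-g}\big(\norm{f}_*+\norm{g}_*\big),
\]
and let $M^-u(t)=\sup_{h>0}\abs{u}_{(t-h,t)}$. The results of \cite[Theorem 5.1]{Saari18} and \cite[Section 3]{KYY1} concern $\BMO^+(\R)$ alone.

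To treat all of $X$, we approximate by monotone functions. The construction is the classical one of isotonic regression.

\begin{lemma}\label{lem:monotone}
Let $f\in\BMO^+(\R)$, and let $J$ be a bounded open interval. There is a non-decreasing $F\colon J\to\R$ with $\fint_J\abs{f-F}^2\le C\norm{f}_*^2$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $f$, let $\Psi$ be its greatest convex minorant on $\overline J$, and let $F$ be the right derivative of $\Psi$. On the set $\{\Phi=\Psi\}$, which contains the endpoints of $J$, we have $F=f$ almost everywhere.

On a component $(\alpha,\beta)$ of $\{\Phi>\Psi\}$, the function $\Psi$ is affine, with some slope $\lambda$, and it agrees with $\Phi$ at $\alpha$ and $\beta$. Hence
\[
f_{(\alpha,t)}\ge\lambda\ge f_{(t,\beta)}\qquad\text{for }\alpha<t<\beta .
\]
Up to a countable set, $(\alpha,\beta)$ is a disjoint union of intervals $I_j$ such that each $I_j^+$ ends at $\beta$. Since $f_{I_j^+}\le\lambda$, \eqref{eq:JN1} gives
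\[
\int_\alpha^\beta(f-\lambda)_+^2\le\sum_j\int_{I_j}(f-f_{I_j^+})_+^2\le C(\beta-\alpha)\norm{f}_*^2 .
\]
Intervals accumulating at $\alpha$ give the same bound for $(\lambda-f)_+$. Summing over the components finishes the proof.
\end{proof}

\begin{theorem}
If $u\in X$, then either $M^-u\equiv\infty$, or $M^-u\in X$ and
\[
\norm{M^-u}_X\le C\norm{u}_X .
\]
\end{theorem}

\begin{proof}
Put $U=M^-u$, and suppose that $U(t_0)<\infty$. Lemma \ref{lem:monotone} shows that $u\in L^2_{loc}$. Let $K=(t_0-d,t_0+d)$. If $t\in K$ and $h\ge2d$, then $(t-h,t)\subset(t_0-2h,t_0)\cup K$. So on $K$ we have
\[
U\le2U(t_0)+\abs{u}_K+M^-(u1_{3K}),
\]
and $U$ is locally integrable.

Take a decomposition $u=f_0-g_0$ with $f_0,g_0\in\BMO^+(\R)$, and let $A=\norm{f_0}_*+\norm{g_0}_*$. Then $\abs{u}=f-g$, where $f=\max\{f_0,g_0\}$ and $g=\min\{f_0,g_0\}$. Taking the maximum or the minimum of the two constants in the definition shows that $\norm{f}_*\le A$ and $\norm{g}_*\le A$. It suffices to prove that $W=f-U$ satisfies $\norm{W}_*\le CA$.

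Fix $I$, and let $J$ be the interior of the closure of $I\cup I^+$. Let $F$ and $G$ be the approximations of $f$ and $g$ on $J$ from Lemma \ref{lem:monotone}. The function $b=(\abs{f-F}+\abs{g-G})1_J$ satisfies $\fint_Jb^2\le CA^2$.

Let $s<t$ be points of $J$ with $\abs{u(s)}\le U(s)$. An interval that ends at $t$ and contains $s$ can be split at $s$, as in the study of derivatives of one-sided maximal functions \cite{Tanaka}. This gives
\[
U(t)\le\max\Big\{U(s),\ \sup_{s\le r<t}\abs{u}_{(r,t)}\Big\}.
\]
Since $F$ and $G$ are non-decreasing, for $s\le r<t$ we have
\begin{align*}
\abs{u}_{(r,t)}&\le F(t)-G(s)+M^-b(t)\\
&\le U(s)+F(t)-F(s)+b(s)+M^-b(t).
\end{align*}
The last expression is at least $U(s)$, so it also bounds $U(t)$. With $e=2b+M^-b$, it follows that
\[
W(s)-W(t)\le e(s)+e(t)\qquad\text{for almost every }(s,t)\in I\times I^+ .
\]
Take $a=\esssup_I(W-e)$, so that $a\le\essinf_{I^+}(W+e)$. Then $(W-a)_+\le e$ on $I$, and $(a-W)_+\le e$ on $I^+$. The $L^2$ bound for $M^-$ gives $\fint_Je\le CA$. Thus $\norm{W}_*\le CA$, and $U=f-W$ is the required decomposition.
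\end{proof}

\end{document}
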